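# A half-step operator for cosine transforms on real Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubin's differential operators lower the exponent of the $\lambda$-cosine transform by even integers, in one of the two directions between a pair of real Grassmannians. We show that the exponent can be shifted by one, using a hypergeometric average over the subspaces that meet a given subspace in a hyperplane. This gives order reduction by every positive integer between any two Grassmannians. We determine exactly when a differential operator suffices, and we find its least possible order. We also give an explicit formula for the exceptional cosine transform left open by Alesker, Gourevitch and Sahi, and we invert every injective Funk–cosine transform. These results answer the six problems posed by Rubin.

## 1. Introduction

### 1.1. Notation

For $1\le p\le n-1$, let $G_p$ be the Grassmannian of $p$-planes in $\mathbb R^n$. Write $P_\xi$ for the orthogonal projection onto $\xi$, and $\mathbb S(\xi)$ for the unit sphere of $\xi$. Integrals over Grassmannians and spheres use the invariant probability measures. All operators act on smooth functions, and $\mathbb N_0=\{0,1,2,\dots\}$.

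For $\xi\in G_p$ and $\tau\in G_q$, let $|\cos(\xi,\tau)|$ be the product of the cosines of the $\min(p,q)$ principal angles. Put
$$
T^\lambda_{p\to q}f(\tau)=\frac{\int_{G_p}|\cos(\xi,\tau)|^\lambda f(\xi)\,d\xi}{\int_{G_p}|\cos(\xi,\tau)|^\lambda\,d\xi},
\qquad r=\min(p,q,n-p,n-q).
$$
The integrals converge for $\operatorname{Re}\lambda>-1$, and the family extends meromorphically to $\mathbb C$. Let $S^\lambda_{p\to q}$ be its first nonzero Laurent coefficient at $\lambda$. Thus $S^\lambda=T^\lambda$ away from the poles.

For an $n\times q$ matrix $x$ of rank $q$, let $\{x\}$ be its column span and $|x|=\det(x'x)^{1/2}$. Let $\Box=\det(\partial'\partial)$ be the Cayley–Laplace operator. Rubin's operators on $G_q$ are
$$
\Delta_{\lambda,\ell}f(\{x\})=(-\tfrac14)^{q\ell}\,\Box^\ell\big[\,|x|^{\lambda+2\ell}f(\{x\})\big],\qquad\text{evaluated at }x'x=I .
$$
We also set
$$
b^s_\ell(\lambda)=\prod_{h=0}^{\ell-1}\prod_{i=1}^{s}\Big(-\frac14\Big)(\lambda+2h+i+1)(\lambda+2h+n-i+1).
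$$

Let $1\le m\le k\le n-1$ and $\max(0,m+k-n)\le j\le m-1$. The *Funk–cosine transform* is
$$
F^{(j)}_{m,k}f(\tau)=\int_{\eta\subset\tau,\ \dim\eta=k-j}\ \int_{\xi\in G_m,\ \xi\perp\eta}f(\xi)\,d\xi\,d\eta,\qquad \tau\in G_k .
$$
For $j=0$ this is the Funk transform. Its dual $F^*\varphi(\xi)$ is the mean of $\varphi$ over $\{\tau\in G_k:\tau\perp\xi\}$.

### 1.2. Previous results

Alesker asked which differential operators lower the exponent of the cosine transform. The spectrum of this transform was computed by Zhang [Z] and by Ólafsson and Pasquale [OP].

For $p=q$, Alesker, Gourevitch and Sahi [AGS] found a differential operator taking $S^{\lambda+2}$ to $S^\lambda$ when $\lambda\notin\{-r-1,\dots,-2\}$. They identified $S^{-1},\dots,S^{-r}$ with Radon transforms or compositions of two Radon transforms. They left the explicit description of the remaining operator $S^{-r-1}$ as an open problem.

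The main theorem of Rubin [R, Theorem 7.3] is, in our normalization,
$$
\Delta_{\lambda,\ell}\,T^{\lambda+2\ell}_{p\to q}=b^q_\ell(\lambda)\,T^\lambda_{p\to q}\qquad(p\ge q).\tag{1.1}
$$
For $m+j\le k\le n-m$, he used it to invert $F^{(j)}_{m,k}$ in two cases:

- $n-m-k+j$ is even;
- $n-m-k+j$ is odd, $j=0$ and $k>m$.

For $j=0$, a local inversion formula is also given in [SZ], and nonlocal formulas of other kinds in [GGR, GR, R13].

Section 9 of [R] lists six open problems. They ask for inversion in the remaining odd cases (Problems 1, 2), an analogue of (1.1) for $p<q$ (Problem 3), intertwining formulas (Problem 4), and non-injectivity results (Problems 5, 6).

### 1.3. Results

For positive integers $k,m$ with $k+m\le n$, put $\sigma=(n+1-k-m)/2$. Define a complex measure on $(0,1)$ by
$$
d\beta^{k,m}_\lambda(t)=\frac{t^{k/2-1}(1-t)^{\sigma-1}}{\Gamma(\frac k2)\Gamma(\frac m2)\Gamma(\sigma)}\;
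{}_2F_1\Big(-\frac{\lambda+m}2,\frac{\lambda+n+1-m}2;\sigma;1-t\Big)\,dt .
$$
By Lemma 3.1 it is finite and entire in $\lambda$, with total mass
$$
\kappa(\lambda)=\frac1{\Gamma(-\frac\lambda2)\,\Gamma(\frac{\lambda+n+1}2)} .
$$

For $\xi\in G_q$, $u\in\mathbb S(\xi)$ and $v\in\mathbb S(\xi^\perp)$, put
$$
\xi_{u,v,t}=(\xi\cap u^\perp)\oplus\mathbb R\big(\sqrt{1-t}\,u+\sqrt t\,v\big).
$$
The *half-step operator* on $G_q$ is
$$
Q_\lambda f(\xi)=\int_0^1\int_{\mathbb S(\xi)}\int_{\mathbb S(\xi^\perp)}f(\xi_{u,v,t})\,dv\,du\,d\beta^{q,n-q}_\lambda(t).
$$
It involves only the planes $\xi_1$ with $\dim(\xi\cap\xi_1)\ge q-1$.

**Theorem A (half step).** *For all $1\le p,q\le n-1$, as an identity of meromorphic families,*
$$
Q_\lambda\,T^\lambda_{p\to q}=\kappa(\lambda)\,T^{\lambda+1}_{p\to q}.
$$
*Moreover, $\Delta_{\lambda,1}Q_\lambda Q_{\lambda+1}=b^q_1(\lambda)\kappa(\lambda)\kappa(\lambda+1)\,I$ on $G_q$.*

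So for $\lambda\notin\mathbb Z$, the inverse of Rubin's operator $\Delta_{\lambda,1}$ is a product of two half steps, up to a constant. Its kernel is a finite measure carried by $\{\dim(\xi\cap\xi_1)\ge q-2\}$.

In (2.4) we define explicit invariant differential operators $D_{\lambda,\ell}$ on $G_q$, depending also on $r$. They equal $\Delta_{\lambda,\ell}$ when $q=r$.

**Theorem B (optimal order reduction).** *Fix any $p,q$, and omit the subscript $p\to q$.*

*(a) For every $\ell\ge1$,*
$$
D_{\lambda,\ell}\,T^{\lambda+2\ell}=b^r_\ell(\lambda)\,T^\lambda,\qquad
D_{\lambda,\ell}\,Q_{\lambda+2\ell-1}\,T^{\lambda+2\ell-1}=\kappa(\lambda+2\ell-1)\,b^r_\ell(\lambda)\,T^\lambda .
$$

*(b) Let $\lambda\ne\lambda'$ be complex numbers. A differential operator $D$ with smooth coefficients satisfying $DS^{\lambda'}=S^\lambda$ exists if and only if $\lambda'=\lambda+2\ell$ for an integer $\ell\ge1$ and*
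$$
\{\lambda+2,\lambda+4,\dots,\lambda+2\ell\}\cap\{0,-1,\dots,1-r\}=\varnothing .\tag{1.2}
$$

*(c) In that case the least possible order of $D$ is $2r\ell$. It is attained by a multiple of $D_{\lambda,\ell}$.*

*(d) Let $N=2\ell-1$ and $\lambda\in\mathbb C$. Assume the obviously necessary condition $\ker S^{\lambda+N}\subset\ker S^\lambda$. Then $S^\lambda=AS^{\lambda+N}$, where $A$ is a multiple of a Taylor coefficient at $\nu=\lambda$ of $D_{\nu,\ell}Q_{\nu+N}$. The Schwartz kernel of $A$ is supported in $\{\dim(\tau\cap\tau_1)\ge q-1\}$.*

Now let $m\le k\le n-m$ and $\varphi\in C^\infty(G_k)$. For $\xi\in G_m$, let $N_t\varphi(\xi)$ be the mean of $\varphi$ over
$$
\{\tau\in G_k:\ \operatorname{rank}(P_\tau P_\xi)\le1,\ \ \|P_\tau P_\xi\|^2=t\}.
$$
This set is one orbit of the stabilizer of $\xi$. When $\kappa(\lambda)\neq0$, define the back-projection
$$
B_\lambda\varphi=\kappa(\lambda)^{-1}\int_0^1N_t\varphi\;d\beta_\lambda^{k,m}(t).
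$$
For an $n\times m$ matrix $x$ of rank $m$, put $\xi=\{x\}$ and define the logarithmic transform
$$
\mathcal L\varphi(x)=|x|^{1-m}\int_{\mathbb S(\xi)}\int_{\tau\perp(\xi\cap u^\perp)}\varphi(\tau)\Big[\log|x|+\Lambda\big(|P_\tau u|^2\big)\Big]\,d\tau\,du,
$$
where
$$
\Lambda(t)=-\frac12\sum_{i\ge1}\frac{(\frac{n+1-2m}2)_i}{i\,(\sigma)_i}(1-t)^i .
$$
For $k=m$ we have $\Lambda(t)=\frac12\log t$, so the bracket is simply $\log(|x|\,|P_\tau u|)$. For $k=m=1$ this is the logarithmic cosine transform on the sphere (see [R22]), which suggested the definition.

**Theorem C (the exceptional cosine transform).** *Let $2r\le n$ and $k=m=r$. For $x'x=I$,*
$$
c\;S^{-r-1}_{r\to r}f(\{x\})=(-\tfrac14)^r\,\Box\,\mathcal Lf(x).
$$
*Here $c\ne0$ is the first nonzero Taylor coefficient of $b^r_1$ at $-r-1$.*

The case of $G_{n-r}$ follows by taking orthogonal complements. This solves the problem of [AGS].

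**Theorem D (inversion).**

*(a) $F^{(j)}_{m,k}$ is injective exactly in the following two cases:*

- *(i) $m+j\le k\le n-m$;*
- *(ii) $k=m>n/2$ and $j=2m-n$.*

*In case (ii), taking orthogonal complements turns it into $F^{(0)}_{n-m,n-m}$, which belongs to case (i).*

*Assume (i). Put $\varphi=F^{(j)}_{m,k}f$, $d=n-m-k+j$, $\ell=\lceil d/2\rceil$ and $b=b^m_\ell$. Let $D_{\lambda,\ell}$ act on $G_k$, with $r=m$. In (b)–(d) the constant multiplying $f$ is nonzero.*

*(b) If $d$ is even, then $b(m-n)f=\Delta_{m-n,\ell}F^*\varphi=F^*D_{m-n,\ell}\,\varphi$.*

*(c) If $d$ is odd and $k>m+j$, then*
$$
b(m-n)f=\Delta_{m-n,\ell}\,B_{j-k}\,\varphi=\kappa(j-k)^{-1}F^*D_{m-n,\ell}\,Q_{j-k}\,\varphi .
$$

*(d) If $d$ is odd and $k=m+j$, then for $x'x=I$,*
$$
b'(m-n)\,f(\{x\})=(-\tfrac14)^{m\ell}\,\Box^\ell\mathcal L\varphi(x).
$$

*(e) If $d$ is odd, there is no local inversion formula: no distribution $\Theta$ supported in $\{\tau\in G_k:\tau\perp\xi_0\}$ satisfies $f(\xi_0)=\langle\Theta,F^{(j)}_{m,k}f\rangle$ for all $f$.*

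**What is new.** To my knowledge, Theorems A, B(b)–(d), C and D(c)–(e) are new in this generality. Three special cases were known:

- the first equality in D(b) is [R, Theorem 8.1];
- the first equality in D(c), for $j=0$, is [R, Theorem 8.2];
- sufficiency in B(b), for $p=q$, follows from [AGS].

The first identity in B(a), the second equality in D(b), and D(a) are short consequences of the known spectrum, by the method of [AGS]. See also [CO, Go] for kernels when $k=m$.

Rubin's Problems 1 and 2 are answered by D(c),(d), Problem 3 by B(a), and Problem 4 by D(b),(c). Problems 5 and 6 are answered in §6.1.

## 2. Spectral preliminaries

### 2.1. Quoted facts

Let $\mathcal P_s$ be the set of partitions $\mu=(\mu_1\ge\mu_2\ge\cdots)$ with $\mu_i=0$ for $i>s$. Put $r_q=\min(q,n-q)$ and
$$
(a)_\mu=\prod_i\Big(a-\frac{i-1}2\Big)_{\mu_i},\qquad
W_\lambda(\mu)=(-1)^{|\mu|}\frac{(-\lambda/2)_\mu}{((\lambda+n)/2)_\mu},
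$$
$$
\rho_i=\frac{n-2i}4,\qquad X_i=(\mu_i+\rho_i)^2,\qquad z_\lambda=\Big(\frac{2\lambda+n+2}4\Big)^2 .
$$
Besides (1.1), we use the following published facts.

**(F1)** [St], [AGS, §6]. We have $L^2(G_q)=\bigoplus_{\mu\in\mathcal P_{r_q}}H^q_\mu$, where $H_\mu^q$ is an irreducible $O(n)$-module with highest weight $2\mu$. Modules with different $\mu$ are inequivalent. The algebraic sum is dense in $C^\infty(G_q)$.

An equivariant operator on $G_q$ therefore acts on each $H_\mu^q$ by a scalar, which we call its *multiplier*.

**(F2)** [H, Ch. II], [SZ, §1]. Passing to multipliers is a bijection from the $O(n)$-invariant differential operators of order $\le N$ on $G_q$ onto the symmetric polynomials of degree $\le N/2$ in $X_1,\dots,X_{r_q}$. Every homogeneous isotropy-invariant polynomial on a cotangent space is the principal symbol of an invariant operator.

**(F3)** [Z, OP]. The multiplier of $T^\lambda_{q\to q}$ is $W_\lambda(\mu)$.

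**(F4)** [R, Theorem 4.4]. $F^{(j)}_{m,k}=T^{j-k}_{m\to k}$.

Since $X_i-z_\lambda=(\mu_i-\frac{\lambda+i+1}2)(\mu_i+\frac{\lambda+n-i+1}2)$, the definition of $W_\lambda$ gives
$$
W_\lambda W_{-\lambda-n}=1,\qquad
b^s_1(\lambda)\,W_\lambda=W_{\lambda+2}\prod_{i=1}^s(X_i-z_\lambda)\quad\text{on }\mathcal P_s .\tag{2.1}
$$

Let $R_{p\to q}f(\tau)$ be the mean of $f$ over the $p$-planes contained in $\tau$ (if $p\le q$) or containing $\tau$ (if $p\ge q$). The next lemma is standard [AB, GGR, Z]. We include its short proof.

**Lemma 2.1.** *On $H^p_\mu$ we have $T^\lambda_{p\to q}=W_\lambda(\mu)R_{p\to q}$. The map $R_{p\to q}$ is an isomorphism $H^p_\mu\to H^q_\mu$ for $\mu\in\mathcal P_r$, and vanishes on the other $H^p_\mu$. If $m\le k\le n-m$, then*
$$
F^*T^\lambda_{m\to k}\ \text{ has multiplier }\ W_\lambda/W_{m-n}.\tag{2.2}
$$

*Proof.* Let $p\le q$, and let $\eta\subset\tau$ be a $p$-plane. When $\dim P_\tau\xi=p$,
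$$
|\cos(\xi,\eta)|=|\cos(\xi,\tau)|\,|\cos(P_\tau\xi,\eta)|.
$$
Averaging the $\lambda$-th power over $\eta$ gives $R_{p\to q}T^\lambda_{p\to p}=T^\lambda_{p\to q}$. This identity, its transpose and (F3) prove the first claim. The vanishing claim follows from (F1).

If $m\le k\le n-m$, then $F^*R_{m\to k}=F^{(0)}_{m,m}$, because both sides average over the $m$-planes in $\xi^\perp$. By (F4), the multiplier of this operator is $W_{-m}=1/W_{m-n}$, which has no zeros on $\mathcal P_m$. This proves (2.2), and the isomorphism claim for $p\le q\le n-p$. The other cases follow by transposition and by taking orthogonal complements. ∎

### 2.2. The differential operators

By (1.1) with $p=q$ and by (2.1),
$$
\Delta_{\lambda,\ell}\ \text{ has multiplier }\ \prod_{h=0}^{\ell-1}\prod_{i=1}^q(X_i-z_{\lambda+2h})\quad\text{on }G_q.\tag{2.3}
$$
This holds first for $\lambda\notin\mathbb Z$, and then for all $\lambda$ by continuity. For $2q\le n$ it is the Capelli identity of [SZ].

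Hence $\Delta_{\lambda,1}=\sum_{i=0}^q(-z_\lambda)^{q-i}E_i$, where the operator $E_i$ does not depend on $\lambda$. Its multiplier is the $i$-th elementary symmetric polynomial in $X_1,\dots,X_q$, so it has order $\le2i$ by (F2). With $h_a$ denoting the complete homogeneous symmetric polynomial of degree $a$, define
$$
D_\lambda=\sum_{i=0}^r(-1)^{r-i}h_{r-i}\big(z_\lambda,\rho_{r+1}^2,\dots,\rho_q^2\big)E_i,\qquad
D_{\lambda,\ell}=D_\lambda D_{\lambda+2}\cdots D_{\lambda+2\ell-2}.\tag{2.4}
$$
The coefficient of $E_r$ is $1$. Therefore
$$
\operatorname{ord}D_{\lambda,\ell}\le2r\ell,\qquad \operatorname{ord}(D_{\lambda,\ell}-D_{0,\ell})<2r\ell .\tag{2.5}
$$

Let $\mu\in\mathcal P_r$, so that $X_i=\rho_i^2$ for $i>r$. The multiplier of $D_\lambda$ at $\mu$ is the coefficient of $y^r$ in
$$
\frac{\prod_{i\le q}(1+X_iy)}{(1+z_\lambda y)\prod_{r<i\le q}(1+\rho_i^2y)}=\frac{\prod_{i\le r}(1+X_iy)}{1+z_\lambda y}.
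$$
This coefficient is $\prod_{i\le r}(X_i-z_\lambda)$. By (2.1),
$$
D_{\lambda,\ell}\ \text{ has multiplier }\ b^r_\ell(\lambda)\,W_\lambda/W_{\lambda+2\ell}\quad\text{on }\mathcal P_r .\tag{2.6}
$$

### 2.3. Zeros and poles

By Lemma 2.1, for $\mu\in\mathcal P_r$ we have $S^\lambda=w_\lambda(\mu)R_{p\to q}$ on $H^p_\mu$. Here
$$
w_\lambda(\mu)=\lim_{\varepsilon\to0}\varepsilon^eW_{\lambda+\varepsilon}(\mu),
$$
and $e\ge0$ is the largest pole order at $\lambda$ as $\mu$ ranges over $\mathcal P_r$. Put
$$
Z(\lambda)=\{\mu\in\mathcal P_r:\ w_\lambda(\mu)\ne0\}.
$$

On $\mathcal P_r$, the numerator of $W_\lambda$ can vanish only at integers $\lambda\ge1-r$. The denominator can vanish only at integers $\lambda\le r-1-n$. These ranges are disjoint because $2r\le n$.

Call $\lambda$ *degenerate* if $\lambda+i-1\in2\mathbb N_0$ for some $1\le i\le r$, and let $i(\lambda)$ be the least such $i$. The product formula for $W_\lambda$ gives the following.

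**(Z1)** If $\lambda$ is degenerate and $i=i(\lambda)$, then $Z(\lambda)=\{\mu\in\mathcal P_r:\mu_i\le(\lambda+i-1)/2\}$.

**(Z2)** Otherwise, $Z(\lambda)$ is stable under increasing parts and contains all $\mu$ with $\mu_r$ large. In particular, it is Zariski dense in $\mathbb C^r$.

For (Z2), note that the numerator does not vanish, and the pole order is the number of $i$ with $-(\lambda+n-i+1)/2\in\{0,\dots,\mu_i-1\}$.

## 3. Proof of Theorem A

**Lemma 3.1.** *The measure $\beta^{k,m}_\lambda$ is finite, and it is entire in $\lambda$ in the total variation norm. Its density is $O\big(t^{\min(k,m)/2-1}|\log t|\big)$ as $t\to0$. For $N\in\mathbb N_0$,*
$$
\int_0^1t^N\,d\beta^{k,m}_\lambda(t)=\frac{(k/2)_N\,(m/2)_N}{\Gamma(N-\frac\lambda2)\,\Gamma(N+\frac{\lambda+n+1}2)} .\tag{3.1}
$$

*Proof.* Let $a_1,a_2$ be the upper parameters of the hypergeometric function. Then $a_1+a_2-\sigma=(k-m)/2$. So the $i$-th coefficient of the hypergeometric series is $O(i^{(k-m)/2-1})$, locally uniformly in $\lambda$. This gives the bound on the density.

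Since $\int_0^1t^{k/2-1}(1-t)^{\sigma+i-1}dt=O(i^{-k/2})$, the series converges in total variation, locally uniformly in $\lambda$. Termwise integration and Gauss's summation theorem give, for $s=N+k/2$,
$$
\int_0^1t^{s-1}(1-t)^{\sigma-1}{}_2F_1(a_1,a_2;\sigma;1-t)\,dt
=\frac{\Gamma(\sigma)\Gamma(s)\Gamma(s+\sigma-a_1-a_2)}{\Gamma(s+\sigma-a_1)\Gamma(s+\sigma-a_2)} .
$$
This is (3.1). ∎

Equivariant averaging operators are uniformly bounded in each $C^N$ norm. Hence $Q_\lambda$ and $\kappa(\lambda)B_\lambda$ are entire families of continuous operators on smooth functions.

The proof of Theorem A rests on two different representations of the function
$$
g(y)={}_2F_1\Big(\frac q2,\frac{n-q}2;\frac12;-y^2\Big),\qquad y\in\mathbb R .
$$

**Lemma 3.2.** *For $\xi\in G_q$ and every linear map $Y:\xi\to\xi^\perp$,*
$$
\int_{\mathbb S(\xi)}\int_{\mathbb S(\xi^\perp)}g(\langle v,Yu\rangle)\,dv\,du=\det(I+Y'Y)^{-1/2}.
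$$

*Proof.* Let $U\in\xi$ and $V\in\xi^\perp$ be independent standard Gaussian vectors. We have
$$
\mathbb E(|U||V|)^{2i}=4^i\big(\tfrac q2\big)_i\big(\tfrac{n-q}2\big)_i,\qquad (2i)!=4^i\,i!\,\big(\tfrac12\big)_i .
$$
Hence $g(y)=\mathbb E\cos(y|U||V|)$ for $|y|<1$. Both sides are analytic in the strip $|\operatorname{Im}y|<1$, because $\mathbb Ee^{a|U||V|}<\infty$ for $a<1$. So the equality holds on $\mathbb R$.

The lengths and directions of $U$ and $V$ are independent. The integral in the lemma therefore equals
$$
\mathbb E\cos\langle V,YU\rangle=\mathbb E\,e^{-|YU|^2/2}=\det(I+Y'Y)^{-1/2}.\qquad∎
$$

**Lemma 3.3.** *Let $-1<\lambda<0$, and put*
$$
g_\lambda(y)=\frac12\sum_\pm\int_0^1\big|\sqrt{1-t}\pm y\sqrt t\,\big|^\lambda\,d\beta^{q,n-q}_\lambda(t).
$$
*Then $g_\lambda$ is a constant multiple of $g$ almost everywhere.*

*Proof.* Both functions are even. We compare their Mellin transforms in the strip $0<\operatorname{Re}\zeta<-\lambda$. The sign $\doteq$ means equality up to a nonzero factor independent of $\zeta$.

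We use two classical integrals. The first is the beta integral on the line:
$$
J(\zeta):=\int_{\mathbb R}|y|^{\zeta-1}|1+y|^\lambda\,dy\ \doteq\ \frac{\Gamma(\frac\zeta2)\,\Gamma(-\frac{\lambda+\zeta}2)}{\Gamma(\frac{1-\zeta}2)\,\Gamma(\frac{\lambda+\zeta+1}2)} .\tag{3.2}
$$
The second is [DLMF, 15.14.1]: for $0<\operatorname{Re}s<\min(A_1,A_2)$,
$$
\int_0^\infty y^{s-1}\,{}_2F_1(A_1,A_2;\tfrac12;-y)\,dy=\frac{\Gamma(\frac12)\,\Gamma(s)\,\Gamma(A_1-s)\,\Gamma(A_2-s)}{\Gamma(A_1)\,\Gamma(A_2)\,\Gamma(\frac12-s)} .\tag{3.3}
$$

Rescaling $y$ gives
$$
\int_0^\infty y^{\zeta-1}g_\lambda(y)\,dy=\frac12J(\zeta)\int_0^1t^{-\zeta/2}(1-t)^{(\lambda+\zeta)/2}\,d\beta^{q,n-q}_\lambda(t).\tag{3.4}
$$
The double integral converges absolutely. At $t=0$ this follows from Lemma 3.1 and $\operatorname{Re}\zeta<1$. At $t=1$ it follows from $\sigma=\frac12$ and $\lambda+\operatorname{Re}\zeta>-1$.

Put $A_1=\frac{\lambda+q+1}2$ and $A_2=\frac{\lambda+n-q+1}2$. Pfaff's transformation gives
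$$
d\beta^{q,n-q}_\lambda(t)\ \doteq\ t^{-(\lambda+3)/2}(1-t)^{-1/2}\,{}_2F_1\Big(A_1,A_2;\frac12;-\frac{1-t}t\Big)\,dt .
$$
The substitution $y=(1-t)/t$ turns the last integral in (3.4) into a constant multiple of (3.3), with $s=(\lambda+\zeta+1)/2$. That integral is therefore
$$
\doteq\ \frac{\Gamma(\frac{\lambda+\zeta+1}2)\,\Gamma(\frac{q-\zeta}2)\,\Gamma(\frac{n-q-\zeta}2)}{\Gamma(-\frac{\lambda+\zeta}2)} .
$$
Multiplication by (3.2) cancels the gamma factors containing $\lambda$:
$$
\int_0^\infty y^{\zeta-1}g_\lambda(y)\,dy\ \doteq\ \frac{\Gamma(\frac\zeta2)\,\Gamma(\frac{q-\zeta}2)\,\Gamma(\frac{n-q-\zeta}2)}{\Gamma(\frac{1-\zeta}2)} .
$$
By (3.3) with parameters $\frac q2,\frac{n-q}2$ and $s=\zeta/2$, this is a constant multiple of the Mellin transform of $g$. Uniqueness of the Mellin transform finishes the proof. ∎

**Proof of Theorem A.** Fix $\xi\in G_q$ and $-1<\lambda<0$. Almost every $\tau\in G_q$ is the graph of a linear map $Y:\xi\to\xi^\perp$. For such $\tau$,
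$$
|\cos(\xi,\tau)|=\det(I+Y'Y)^{-1/2}.
$$

Choose an orthonormal basis $e_1=u,e_2,\dots,e_q$ of $\xi$. Then $\sqrt{1-t}\,u+\sqrt t\,v,\ e_2,\dots,e_q$ is an orthonormal basis of $\xi_{u,v,t}$. Form the matrix of its inner products with the basis $(e_i+Ye_i)$ of $\tau$. Rows $2,\dots,q$ are those of the identity matrix, and the top left entry is $\sqrt{1-t}+\sqrt t\,\langle v,Yu\rangle$. The Gram determinant of $(e_i+Ye_i)$ is $\det(I+Y'Y)$. Hence
$$
|\cos(\xi_{u,v,t},\tau)|=|\cos(\xi,\tau)|\cdot\big|\sqrt{1-t}+\sqrt t\,\langle v,Yu\rangle\big| .\tag{3.5}
$$

The integral $\int|\cos(\xi_1,\tau)|^\lambda d\tau$ is finite and independent of $\xi_1$, so Fubini's theorem applies to $Q_\lambda T^\lambda_{q\to q}$. By (3.5) and the symmetry $v\mapsto-v$, the kernel of this operator is a constant times
$$
|\cos(\xi,\tau)|^\lambda\iint g_\lambda(\langle v,Yu\rangle)\,dv\,du .
$$
For fixed $u,v$, the map $Y\mapsto\langle v,Yu\rangle$ is a nonzero linear form. So, for almost every $Y$, the null set in Lemma 3.3 does not affect the last integral.

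By Lemmas 3.3 and 3.2, the kernel is a constant times $|\cos(\xi,\tau)|^{\lambda+1}$. Applying the operator to the function $1$ identifies the constant:
$$
Q_\lambda T^\lambda_{q\to q}=\kappa(\lambda)T^{\lambda+1}_{q\to q}.
$$
By (F3), and then by analytic continuation in $\lambda$,
$$
Q_\lambda\ \text{ has multiplier }\ \kappa(\lambda)\,W_{\lambda+1}/W_\lambda\quad\text{on every }G_q .\tag{3.6}
$$
The first assertion of the theorem now follows from Lemma 2.1. The second follows from (2.1), (2.3) and (3.6). ∎

## 4. Proof of Theorem B

Part (a) follows from Lemma 2.1, (2.6) and Theorem A.

**Necessity in (b).** Suppose $DS^{\lambda'}=S^\lambda$. Averaging $D$ over $O(n)$ preserves this equation and does not raise the order. So we may assume that $D$ is invariant, with multiplier $\widehat D$. Then
$$
\widehat D(\mu)\,w_{\lambda'}(\mu)=w_\lambda(\mu)\qquad(\mu\in\mathcal P_r).\tag{4.1}
$$
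In particular, $Z(\lambda)\subset Z(\lambda')$.

By (Z1) and (Z2), $Z(\nu)$ is finite exactly when $\nu\in2\mathbb N_0$. So if $\lambda'\in2\mathbb N_0$, then $\lambda\in2\mathbb N_0$ and $\lambda<\lambda'$.

If $\lambda'\notin2\mathbb N_0$, then $Z(\lambda')$ is stable under increasing $\mu_1$. Fix $\mu\in Z(\lambda)$ and put $\psi(M)=\widehat D(M,\mu_2,\dots,\mu_r)$. By (F2) and (4.1), $\psi$ is a nonzero polynomial in $(M+\rho_1)^2$, so its degree in $M$ is even. For large integers $M$, (4.1) gives
$$
\frac{\psi(M+1)}{\psi(M)}=\frac{(M-\frac\lambda2)(M+\frac{\lambda'+n}2)}{(M+\frac{\lambda+n}2)(M-\frac{\lambda'}2)}=1+\frac{\lambda'-\lambda}M+O(M^{-2}).
$$
Thus $\lambda'-\lambda=\deg\psi$. In both cases $\lambda'=\lambda+2\ell$ with $\ell\ge1$.

Suppose (1.2) fails, say $\lambda+2h=1-i$ with $1\le h\le\ell$ and $1\le i\le r$. Then $\lambda'+i-1\in2\mathbb N_0$, so $\mu_i$ is bounded on $Z(\lambda')$. On the other hand, $\lambda+i-1<0$. So either $\lambda$ is nondegenerate or $i(\lambda)>i$, and in both cases $\mu_i$ is unbounded on $Z(\lambda)$. This contradicts $Z(\lambda)\subset Z(\lambda')$.

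**Sufficiency in (b), and part (c).** Let $\lambda'=\lambda+2\ell$ and assume (1.2). Put $\Pi=\{\mu\in\mathcal P_r:\mu_1\le\ell\}=Z(2\ell)$. We claim that
$$
\text{every polynomial in }\mu\text{ that vanishes on }Z(\lambda')\text{ vanishes on }\Pi.\tag{4.2}
$$
For nondegenerate $\lambda'$ this follows from (Z2). For degenerate $\lambda'$, condition (1.2) forces $\lambda'+i(\lambda')-1\ge2\ell$, so $\Pi\subset Z(\lambda')$ by (Z1).

Fix $\xi_0\in G_p$ and consider the smooth function $\Phi(\tau)=|\cos(\xi_0,\tau)|^{2\ell}$ on $G_q$. It has three properties.

1. $\Phi\in\bigoplus_{\mu\in\Pi}H^q_\mu$, because $T^{2\ell}_{q\to p}$ annihilates every other $H^q_\mu$.

2. $D_{0,\ell}\Phi$ is a nonzero constant. This is part (a) at $\lambda=0$, read as an identity of kernels, together with $b^r_\ell(0)\ne0$.

3. $\Phi$ vanishes to order at least $2r\ell$ at some point $\tau_0$.

To see property 3, choose $\tau_0\perp\xi_0$ if $p+q\le n$, and $\tau_0\supset\xi_0^\perp$ otherwise. Consider the $p\times q$ matrix of inner products between an orthonormal frame of $\xi_0$ and a smooth local orthonormal frame of $\tau$. At $\tau_0$ its rank is $\min(p,q)-r$. So each maximal minor vanishes at $\tau_0$ to order at least $r$. By the Cauchy–Binet formula, $|\cos(\xi_0,\tau)|^2$ is the sum of the squares of these minors.

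Properties 2 and 3, with (2.5), give
$$
D_{\lambda,\ell}\Phi(\tau_0)=D_{0,\ell}\Phi(\tau_0)\ne0 .\tag{4.3}
$$
By property 1, the multiplier of $D_{\lambda,\ell}$ does not vanish identically on $\Pi$. By (4.2), $D_{\lambda,\ell}S^{\lambda'}\ne0$. Comparing leading Laurent coefficients in (a) now gives
$$
D_{\lambda,\ell}S^{\lambda'}=cS^\lambda,\qquad c\ne0 .
$$
This proves sufficiency.

Let $D$ be any solution of $DS^{\lambda'}=S^\lambda$. As before, we may take it invariant. The multiplier of $cD-D_{\lambda,\ell}$ vanishes on $Z(\lambda')$, hence on $\Pi$. So $cD\Phi(\tau_0)\ne0$ by property 1 and (4.3). Property 3 then forces $\operatorname{ord}D\ge2r\ell$. With (2.5), this proves (c).

**Part (d).** The hypothesis gives $Z(\lambda)\subset Z(\lambda+N)$. Let $a(\nu,\mu)$ be the multiplier of the entire family $D_{\nu,\ell}Q_{\nu+N}$. By (a),
$$
a(\nu,\mu)\,W_{\nu+N}(\mu)=\kappa(\nu+N)\,b^r_\ell(\nu)\,W_\nu(\mu)\qquad(\mu\in\mathcal P_r).
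$$
Hence there are $h\in\mathbb Z$ and $c\ne0$, independent of $\mu$, such that
$$
a(\lambda+\varepsilon,\mu)=\varepsilon^h\Big(c\,\frac{w_\lambda(\mu)}{w_{\lambda+N}(\mu)}+O(\varepsilon)\Big)\qquad\text{for }\mu\in Z(\lambda+N).
$$
Taking $\mu\in Z(\lambda)$ shows that $h\ge0$.

Let $A$ be $c^{-1}$ times the $h$-th Taylor coefficient of the family at $\lambda$. Then $AS^{\lambda+N}=S^\lambda$ on $H^p_\mu$ for $\mu\in Z(\lambda+N)$. Both sides vanish on the other $H^p_\mu$. The support statement follows from the definition of $Q_\nu$. ∎

## 5. Back-projections and the proof of Theorem C

In this section $m\le k\le n-m$.

**Lemma 5.1.** $Q_\lambda F^*=\kappa(\lambda)B_\lambda$.

*Proof.* Fix $\xi\in G_m$ and $s\in(0,1)$. Choose $u\in\mathbb S(\xi)$ and $v\in\mathbb S(\xi^\perp)$ uniformly, and then choose a uniform $k$-plane $\tau\perp\xi_{u,v,s}$.

The unit vector $e=\sqrt s\,u-\sqrt{1-s}\,v$ is orthogonal to $\xi_{u,v,s}$, and $u-\sqrt s\,e\in\xi_{u,v,s}$. Also $\tau\perp\xi\cap u^\perp$. Therefore $P_\tau P_\xi$ has rank at most one, and
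$$
\|P_\tau P_\xi\|^2=|P_\tau u|^2=s\,|P_\tau e|^2 .
$$
The variable $|P_\tau e|^2$ is the squared length of the projection of a unit vector of $\mathbb R^{n-m}$ onto a uniform $k$-plane. Its $N$-th moment is $(\frac k2)_N/(\frac{n-m}2)_N$.

The law of $\tau$ is invariant under the stabilizer of $\xi$. Integrating in $s$ against $\beta^{m,n-m}_\lambda$ thus gives $Q_\lambda F^*=\int N_t\,d\gamma(t)$, where $\gamma$ is a finite measure on $[0,1]$ with moments
$$
\int t^N d\gamma=\frac{(k/2)_N}{((n-m)/2)_N}\int s^N\,d\beta^{m,n-m}_\lambda(s).
$$
By (3.1), these are the moments of $\beta^{k,m}_\lambda$. So $\gamma=\beta^{k,m}_\lambda$. ∎

**Lemma 5.2.** *Let $\ell\ge1$ and $\nu=1-m-2\ell$. For $x'x=I$,*
$$
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\big(\Delta_{\nu+\varepsilon,\ell}\,B_{\varepsilon-m}\,\varphi\big)(\{x\})=(-\tfrac14)^{m\ell}\,\Box^\ell\mathcal L\varphi(x).
$$

*Proof.* Let $\omega$ be the beta probability distribution with parameters $(k/2,\sigma)$. In the definition of $\mathcal L$, the plane $\tau$ is uniform in a space of dimension $n-m+1$ that contains $u$. So $|P_\tau u|^2$ has law $\omega$, and
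$$
\mathcal L\varphi(x)=|x|^{1-m}\int_0^1N_t\varphi(\{x\})\,\big[\log|x|+\Lambda(t)\big]\,d\omega(t).
$$
On the other hand,
$$
B_{\varepsilon-m}\varphi=c(\varepsilon)\int_0^1N_t\varphi\cdot{}_2F_1\Big(-\frac\varepsilon2,\frac{\varepsilon+n+1-2m}2;\sigma;1-t\Big)\,d\omega(t),
$$
where $c$ is holomorphic near $0$ and $c(0)=1$. The hypergeometric factor is $1+\varepsilon\Lambda(t)+O(\varepsilon^2)$, and by Lemma 3.1 this expansion holds in $L^1(\omega)$. Therefore
$$
\frac d{d\varepsilon}\Big|_{\varepsilon=0}|x|^{1-m+\varepsilon}B_{\varepsilon-m}\varphi(\{x\})=\mathcal L\varphi(x)+c'(0)\,|x|^{1-m}B_{-m}\varphi(\{x\}).
$$

Apply $(-\frac14)^{m\ell}\Box^\ell$ to both sides. It remains to show that $\Delta_{\nu,\ell}B_{-m}=0$. By Lemma 5.1 it suffices to show that $\Delta_{\nu,\ell}Q_{-m}$ vanishes on each $H^m_\mu$.

If $\mu_m=0$, the multiplier (2.3) of $\Delta_{\nu,\ell}$ contains the factor $X_m-z_{-m-1}=\rho_m^2-\rho_m^2=0$.

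If $\mu_m>0$, then $W_{1-m}(\mu)=0$ and $W_{-m}(\mu)\ne0$. So $Q_{-m}$ vanishes on $H_\mu^m$ by (3.6). ∎

**Proof of Theorem C.** Take $k=m=r$, $\ell=1$ and $\nu=-r-1$. Here $F^*=F^{(0)}_{r,r}$ has multiplier $W_{-r}$. By Lemma 5.1, (2.6) and (3.6), the operator $\Delta_{\nu+\varepsilon,1}B_{\varepsilon-r}$ has multiplier
$$
b^r_1(\nu+\varepsilon)\,W_{\nu+\varepsilon}\cdot\frac{W_{-r}}{W_{\varepsilon-r}} .\tag{5.1}
$$
The last fraction is $1+O(\varepsilon)$, and
$$
b^r_1(\nu+\varepsilon)=\prod_{i=1}^r\Big(-\frac14\Big)(\varepsilon+i-r)(\varepsilon+n-r-i).
$$

If $n>2r$, this product has a simple zero at $\varepsilon=0$, and $T^\lambda$ is regular at $\nu$.

If $n=2r$, the zero is double, and $T^\lambda$ has a simple pole at $\nu$. Indeed, only the factor $i=r$ in the denominator of $W_\lambda$ can vanish there.

In both cases (5.1) equals $\varepsilon\,c\,w_\nu(\mu)+O(\varepsilon^2)$, with $c$ as in the theorem. Lemma 5.2 completes the proof. ∎

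## 6. Proof of Theorem D

### 6.1. Injectivity

For $(p,q)=(m,k)$ we have $r=\min(m,n-k)$. Since $j-k\ge m-n$, the point $j-k$ is not a pole. It is degenerate exactly when $k-j<r$, and then $i(j-k)=k-j+1$. By (F4), Lemma 2.1 and §2.3,
$$
F^{(j)}_{m,k}\ \text{ is nonzero on }H^m_\mu\iff\mu\in\mathcal P_a,\qquad a=\min(m,\,n-k,\,k-j).\tag{6.1}
$$
So $F^{(j)}_{m,k}$ is injective exactly when $a=\min(m,n-m)$.

If $2m\le n$, this is condition (i). If $2m>n$, it means $k=m$ and $j\le2m-n$. Since $j\ge m+k-n$ by assumption, this is condition (ii). In case (ii) the transform averages over the planes $\xi$ with $\xi^\perp\perp\tau^\perp$. This proves (a).

**Rubin's conjecture.** Conjecture 6.3 of [R] asserts non-injectivity when $2m\le n+1$ and $k-j<m$. By (a), it is true with exactly one family of exceptions: $n=2m-1$, $k=m$, $j=1$. The smallest exception is the classical Funk transform on $S^2$, written in terms of $2$-planes.

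**An explicit null function.** Let $1\le a<\min(m,n-m)$ and $s=a+1$. With $e_1,\dots,e_n$ the standard basis of $\mathbb R^n$, put
$$
f_s(\xi)=\det\big(\langle P_\xi e_i,e_{s+i'}\rangle\big)_{i,i'=1}^s,\qquad\xi\in G_m .
$$
This is a real variant of the highest weight vectors of [St]. It equals $2^{-s}$ at the span of the vectors $e_i+e_{s+i}$ $(i\le s)$ and $e_{2s+1},\dots,e_{s+m}$. So $f_s\not\equiv0$.

Let $\eta\in G_{n-a}$. By Schur's lemma, the mean of $\bigwedge^sP_\xi$ over $\xi\subset\eta$ is a multiple of $\bigwedge^sP_\eta$. The off-diagonal block of $P_\eta$ used above equals that of $-P_{\eta^\perp}$, so its rank is at most $a<s$. Hence $R_{m\to n-a}f_s=0$.

This gives an elementary null function for $R_{p\to q}$ whenever $p<q$ and $p+q>n$, as Problem 5 requests. With $a$ as in (6.1), Lemma 2.1 shows that $\ker F^{(j)}_{m,k}=\ker R_{m\to n-a}$. So $f_s$ is also a null function of every non-injective $F^{(j)}_{m,k}$.

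### 6.2. The inversion formulas

Assume (i) and put $\lambda_0=j-k$, so that $m-n\le\lambda_0\le-m$. For $\lambda$ in this interval, $W_\lambda$ is finite and nonzero on $\mathcal P_m$.

The operator $F^*$ maps $H^k_\mu$ into $H^m_\mu$ for $\mu\in\mathcal P_m$, and annihilates the other components. By (2.6) and (3.6),
$$
\Delta_{\lambda,\ell}F^*=F^*D_{\lambda,\ell},\qquad Q_\lambda F^*=F^*Q_\lambda .
$$
Together with Lemma 5.1, this proves the second equalities in (b) and (c).

By (2.2), $F^*F^{(j)}_{m,k}$ has multiplier $W_{\lambda_0}/W_{m-n}$.

If $d$ is even, then $m-n+2\ell=\lambda_0$. By (2.6), $\Delta_{m-n,\ell}F^*F^{(j)}_{m,k}=b(m-n)I$. This is (b).

If $d$ is odd, then $m-n+2\ell=\lambda_0+1$. By Lemma 5.1, (2.6) and (3.6), the operator $\Delta_{m-n+\varepsilon,\ell}\,B_{\lambda_0+\varepsilon}\,F^{(j)}_{m,k}$ has multiplier
$$
b(m-n+\varepsilon)\,\frac{W_{m-n+\varepsilon}}{W_{\lambda_0+\varepsilon}}\cdot\frac{W_{\lambda_0}}{W_{m-n}}=b(m-n+\varepsilon)\,\big(1+O(\varepsilon)\big).\tag{6.2}
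$$
Setting $\varepsilon=0$ gives (c).

Next we examine the constant
$$
b(m-n)=\prod_{h=0}^{\ell-1}\prod_{i=1}^m\Big(-\frac14\Big)(m-n+2h+i+1)(m+2h-i+1).
$$
The factors $m+2h-i+1$ are positive. The largest of the factors $m-n+2h+i+1$ occurs only at $h=\ell-1$, $i=m$. It equals $m+j-k-1$ if $d$ is even, and $m+j-k$ if $d$ is odd.

So $b(m-n)\ne0$ in cases (b) and (c), while $b$ has a simple zero at $m-n$ in case (d).

In case (d) we have $\lambda_0=-m$ and $m-n=1-m-2\ell$. The derivative of (6.2) at $\varepsilon=0$ is $b'(m-n)\ne0$ for every $\mu$. Lemma 5.2 now gives (d).

### 6.3. No local formula in the odd case

Suppose that $\Theta$ as in (e) exists. The stabilizer $K$ of $\xi_0$ acts transitively on $\Sigma=\{\tau\in G_k:\tau\perp\xi_0\}$. After averaging, we may assume that $\Theta$ is $K$-invariant. We claim that there is an invariant differential operator $D$ on $G_k$ with
$$
\langle\Theta,\psi\rangle=(F^*D\psi)(\xi_0)\qquad\text{for all }\psi\in C^\infty(G_k).\tag{6.3}
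$$

Let $\mathcal I$ be the ideal of smooth functions vanishing on $\Sigma$. Since $\Theta$ has finite order, it annihilates $\mathcal I^{N+1}$ for some $N$. Its restriction to $\mathcal I^N/\mathcal I^{N+1}$ is a $K$-invariant distributional section of the $N$-th symmetric power of the normal bundle of $\Sigma$. This section is smooth, because $K$ is transitive on $\Sigma$.

At a point $\tau_0\in\Sigma$, the section is a homogeneous polynomial of degree $N$ on the conormal space $\operatorname{Hom}(\tau_0,\xi_0)$, invariant under $O(\tau_0)\times O(\xi_0)$. Such a polynomial in $y$ is a polynomial in the traces $\operatorname{tr}\big((y'y)^i\big)$. It therefore extends to a homogeneous $O(\tau_0)\times O(\tau_0^\perp)$-invariant polynomial on $T^*_{\tau_0}G_k=\operatorname{Hom}(\tau_0,\tau_0^\perp)$.

By (F2), this extension is the principal symbol of an invariant differential operator $L_N$. The functional
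$$
\psi\mapsto\langle\Theta,\psi\rangle-(F^*L_N\psi)(\xi_0)
$$
is $K$-invariant and annihilates $\mathcal I^N$. Descending induction on $N$ proves (6.3).

By equivariance, (6.3) gives $F^*DF^{(j)}_{m,k}=I$. By (2.2), $\widehat D\,W_{j-k}=W_{m-n}$ on $\mathcal P_m$. Equivalently,
$$
DS^{j-k}_{m\to k}=S^{m-n}_{m\to k}.
$$
The two exponents differ by the odd number $d$. This contradicts Theorem B(b) and proves (e). ∎

## References

Numbering in [AGS], [R] and [SZ] refers to the arXiv versions.

[AB] S. Alesker, J. Bernstein, *Range characterization of the cosine transform on higher Grassmannians*, Adv. Math. 184 (2004), 367–379.

[AGS] S. Alesker, D. Gourevitch, S. Sahi, *On an analytic description of the α-cosine transform on real Grassmannians*, Commun. Contemp. Math. 18 (2016); arXiv:1409.4882.

[CO] A. Cross, G. Ólafsson, *Partial cosine-Funk transforms at poles of the $\mathrm{Cos}^\lambda$ transform on Grassmann manifolds*, arXiv:1411.4089.

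[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 15.

[GGR] I. M. Gelfand, M. I. Graev, R. Roşu, *The problem of integral geometry and intertwining operators for a pair of real Grassmannian manifolds*, J. Operator Theory 12 (1984), 359–383.

[Go] D. Gourevitch, *Composition series for degenerate principal series of GL(n)*, arXiv:1510.05255.

[GR] E. Grinberg, B. Rubin, *Radon inversion on Grassmannians via Gårding–Gindikin fractional integrals*, Ann. of Math. 159 (2004), 783–817.

[H] S. Helgason, *Groups and Geometric Analysis*, Amer. Math. Soc., 2000.

[OP] G. Ólafsson, A. Pasquale, *The $\mathrm{Cos}^\lambda$ and $\mathrm{Sin}^\lambda$ transforms as intertwining operators between generalized principal series representations of $\mathrm{SL}(n+1,\mathbb K)$*, Adv. Math. 229 (2012), 267–293.

[R] B. Rubin, *The λ-cosine transforms, differential operators, and Funk transforms on Stiefel and Grassmann manifolds*, Adv. Math. 392 (2021), 108022; arXiv:2007.03790.

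[R13] B. Rubin, *Funk, cosine, and sine transforms on Stiefel and Grassmann manifolds*, J. Geom. Anal. 23 (2013), 1441–1497.

[R22] B. Rubin, *The Fourier transform approach to inversion of λ-cosine and Funk transforms on the unit sphere*, Proc. Amer. Math. Soc. 150 (2022), 2037–2047.

[St] R. Strichartz, *The explicit Fourier decomposition of $L^2(SO(n)/SO(n-m))$*, Canad. J. Math. 27 (1975), 294–310.

[SZ] S. Sahi, G. Zhang, *The Capelli identity and Radon transform for Grassmannians*, Int. Math. Res. Not. (2017), no. 12, 3774–3800; arXiv:1511.04966.

[Z] G. Zhang, *Radon, cosine and sine transforms on Grassmannian manifolds*, Int. Math. Res. Not. (2009); arXiv:0810.5257.
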